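\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\ii}{{\rm i}}
\newcommand{\cH}{\mathcal H_\kappa}
\newcommand{\cK}{\mathcal K_\kappa}
\newcommand{\cT}{\mathcal T_\kappa}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[Backscattering of biharmonic waves]{Backscattering of biharmonic waves by a random potential: the full range of orders and recovery of the potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study near-field backscattering for the biharmonic wave equation in dimension $d=2,3$, with a microlocally isotropic Gaussian potential of order $m$. Li and Wang recovered the correlation strength for $d-1<m\le d$, and did so from one realization when there is no damping. We prove that one realization suffices for every damping coefficient and every $m>d-4$. This range contains white noise, and for $m\le d-4$ the energy is almost surely unbounded below. The error in the reconstruction formula satisfies a central limit theorem. We also prove that data on an exterior open set and a bounded frequency band determine the potential itself. This holds for every compactly supported potential in $H^{-2}$.
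\end{abstract}

\maketitle

\section{Introduction}

Flexural waves in a thin plate obey a fourth order equation, in which a load on the plate appears as a potential. A load that varies on all scales is naturally modeled by a random distribution, and one asks what its echoes reveal about it. This paper treats the experiment in which each wave is recorded at the point where it was emitted.

Let $d\in\{2,3\}$. Given a wavenumber $k>0$ and a damping coefficient $\sigma\ge0$, define $\kappa$ by $\kappa^4=k^2+\ii\sigma k$ and $0\le\arg\kappa<\pi/8$. The field generated by a point source at $y$ solves
\begin{equation}\label{eq:model}
\Delta^2u-\kappa^4u+\rho u=-\delta_y\quad\text{in }\R^d,
\end{equation}
subject to the following conditions, which are to hold uniformly in all directions:
\begin{equation}\label{eq:rad}
\lim_{r\to\infty}r^{\frac{d-1}2}(\partial_r-\ii\kappa)u=\lim_{r\to\infty}r^{\frac{d-1}2}(\partial_r-\ii\kappa)\Delta u=0,\qquad r=|x|.
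\end{equation}
The scattered field $u^s(x,y,k)$ is the difference between $u$ and the solution for $\rho=0$. For large $k$, the number $\tau:=\Re\kappa$ increases with $k$. We use it as the frequency variable and write $u^s(x,\tau):=u^s(x,x,k)$ for the backscattering data.

\begin{assumption}\label{as}
The potential $\rho$ is a real centered Gaussian random distribution supported in $\overline D$, where $D$ is a bounded domain. Its covariance operator $Q$ is pseudo-differential, with symbol $c\in S^{-m}_{1,0}$. There is a function $0\le\mu\in C_0^\infty(D)$, the correlation strength, such that $c(z,\xi)-\mu(z)|\xi|^{-m}$ is a symbol of order $-m-1$ for $|\xi|\ge1$.
\end{assumption}

The field becomes rougher as $m$ decreases. White noise multiplied by a smooth cutoff has order $m=0$.

Lassas, P\"aiv\"arinta and Saksman \cite{LPS} introduced this model for the planar Schr\"odinger equation and recovered $\mu$ from one realization of near-field data. Caro, Helin and Lassas \cite{CHL} treated far-field data, using correlations at shifted frequencies. For the far-field problem, Wang, Xu and Zhao \cite{WXZ} proved a probabilistic stability estimate. They also showed that the frequency average of the linear term converges with any exponent below $1/4$.

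Our starting point is the theorem of Li and Wang \cite[Theorem 1.1]{LW} on \eqref{eq:model}--\eqref{eq:rad}. It concerns $d-1<m\le d$ and points $x$ in a convex domain away from $D$. It states that the frequency average of $\tau^{m+14-2d}\E|u^s(x,\tau)|^2$ tends to a multiple of $\int|x-z|^{2-2d}\mu(z)dz$, and that the expectation may be dropped if $\sigma=0$. Li, Li, Wang and Yang \cite{LLWY} later studied far-field data for undamped polyharmonic equations. In the biharmonic case their standing assumption is $d-3<m\le d$, which excludes white noise in three dimensions.

These works recover a statistic of $\rho$. The results known to us on recovering the potential itself from point source backscattering concern second order equations, with data on a sphere. Rakesh and Uhlmann \cite{RU} proved uniqueness under an angular control hypothesis. Hu, Zhang, Zheng and Zou \cite{HZZZ} used complex wavenumbers to determine the support, when it is convex and the potential has a fixed sign near its boundary.

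We have two main results. The first concerns the strength. For $x\notin\overline D$ and $t\in\R$, set
\begin{align*}
M_K(x,t)&:=\frac1K\int_K^{2K}\tau^{m+14-2d}\,u^s(x,\tau+t)\overline{u^s(x,\tau)}\,d\tau,\\
T(x,t)&:=\frac1{2^{m+8}(2\pi)^{2d-2}}\int_D\frac{e^{2\ii t|x-z|}}{|x-z|^{2d-2}}\,\mu(z)\,dz.
\end{align*}

\begin{theorem}\label{tm:main}
Let $\sigma\ge0$, and let $\rho$ satisfy Assumption \ref{as} with any $m>d-4$.
\begin{itemize}
\item[(i)] With probability one, \eqref{eq:model}--\eqref{eq:rad} has a unique solution in $H^2_{loc}(\R^d)$ for all large $k$, and for every $\epsilon>0$
\[
M_K(x,t)=T(x,t)+O(K^{-\frac12+\epsilon})\quad\text{as }K\to\infty,
\]
locally uniformly in $(x,t)\in(\R^d\setminus\overline D)\times\R$.
\item[(ii)] For each $x\notin\overline D$, the variable $\sqrt K\,(M_K(x,0)-T(x,0))$ converges in law to a centered Gaussian of variance $\int_\R|T(x,t)|^2dt$. Hence the exponent $\frac12$ is optimal unless $\mu\equiv0$.
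\item[(iii)] If $\sigma>0$, then $\tau^{m+14-2d}\E|u^s(x,\tau)|^2=T(x,0)+o(\tau^{-1/2})$ for each $x\notin\overline D$. If $\sigma=0$, this holds with $|u^s|$ replaced by $\min\{|u^s|,1\}$, taken to be $1$ where $u^s$ is undefined.
\item[(iv)] The strength $\mu$ is determined by $T(\cdot,0)$ on any nonempty open subset of $\R^d\setminus\overline D$. It is also determined by $T$ on $\Gamma\times\R$, for any set $\Gamma\subset\R^d\setminus\overline D$ on which no nonzero harmonic polynomial vanishes identically, such as an open piece of a sphere.
\end{itemize}
\end{theorem}

The formula of \cite{LW} corresponds to $t=0$. Our constant differs from the one in the October 2022 version of that paper by a factor $2^{-m}$, because the echo probes $\rho$ at frequency $2\tau$. For $d=2$ there is a further factor $(2/\pi)^2$ from the Hankel asymptotics.

The condition $m>d-4$ is exactly the one under which the plate has an energy that is bounded below.

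\begin{proposition}\label{pr:sharp}
Let Assumption \ref{as} hold with $\mu\not\equiv0$. If $m>d-4$, then almost surely $\rho\in H^{-2}(\R^d)$ and
\begin{equation}\label{eq:energy}
\inf\big\{\|\Delta v\|_{L^2}^2+\langle\rho,v^2\rangle:\ v\in C_0^\infty(\R^d;\R),\ \|v\|_{L^2}=1\big\}>-\infty.
\end{equation}
If $m\le d-4$, then almost surely both assertions fail.
\end{proposition}

The second result is deterministic. The regular wavenumbers of a potential are defined in Theorem \ref{tm:direct}. They include all but finitely many points of $[k_0,\infty)$, for any $k_0>0$.

\begin{theorem}\label{tm:pot}
Let $\sigma\ge0$, and let $\rho_1,\rho_2\in H^{-2}(\R^d)$ be real or complex potentials with compact support. Let $U$ be a nonempty open subset of the unbounded component of $\R^d\setminus(\supp\rho_1\cup\supp\rho_2)$. Let $I$ be a set of wavenumbers, regular for both potentials, with an accumulation point in $(0,\infty)$. If the corresponding scattered fields satisfy
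\[
u^s_{\rho_1}(x,x,k)=u^s_{\rho_2}(x,x,k)\quad\text{for all }x\in U,\ k\in I,
\]
then $\rho_1=\rho_2$.
\end{theorem}

Thus for every $m>d-4$, such data almost surely determine the whole realization of $\rho$.

Theorem \ref{tm:main} follows the scheme of \cite{LPS,CHL,LW}, in which the linear term of the Born series produces the limit. Two estimates for the remaining terms give the larger range. For rough fields we use a Hilbert--Schmidt bound in norms adapted to the symbol of $\Delta^2-\kappa^4$, in the spirit of the norms of Haberman and Tataru \cite{HT}. For smoother fields we integrate by parts along dilations centered at the source. For Theorem \ref{tm:pot}, we integrate the data over hyperplanes and extract averages of the scattering amplitude at fixed momentum transfer. We then take a high energy limit as in Faddeev \cite{F}, but along a complex ray, conjugating by exponentials as in Sylvester and Uhlmann \cite{SU}.

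Throughout, $\langle\cdot,\cdot\rangle$ is the bilinear pairing, $\hat f(\xi)=\langle f,e^{-\ii\xi\cdot z}\rangle$, $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$, and $\|f\|_{H^s}=\|\langle\xi\rangle^s\hat f\|_{L^2}$. Constants implied by $\lesssim$ are deterministic. The letter $X$ denotes a nonnegative random variable with finite moments of all orders, which may change from line to line. Neither depends on the frequency, or on $(x,t)$ in a fixed compact set.

Section \ref{sec:pre} collects the basic estimates and proves Proposition \ref{pr:sharp}. Section \ref{sec:LS} solves the direct problem. Theorems \ref{tm:main} and \ref{tm:pot} are proved in Sections \ref{sec:mu} and \ref{sec:rho}, and Section \ref{sec:con} lists what is left open.

\section{Preliminaries}\label{sec:pre}

Fix a ball $B=\{|z|<R\}$ containing $\overline D$ and a closed ball $V\subset\R^d\setminus\overline D$. Choose real cutoffs $\chi_0,\chi_1\in C_0^\infty(B\setminus V)$ with $\chi_1=1$ near $\overline D$ and $\chi_0=1$ near $\supp\chi_1$. Fix $\psi\in C_0^\infty(\R^d)$ equal to $1$ on the unit ball, and let $P_\Lambda$ be the Fourier multiplier with symbol $\psi(\xi/\Lambda)$.

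\subsection{The fundamental solution}

We have $\kappa=k^{1/2}(1+\ii\sigma/k)^{1/4}$. Hence there is $\tau_0\ge3$ such that, for $\tau\ge\tau_0$, $\kappa$ is a smooth function of $\tau$ with
\begin{equation}\label{eq:kappa}
0\le\Im\kappa\le1,\qquad\Im\kappa\lesssim\tau^{-1},\qquad|d\kappa/d\tau|\lesssim1.
\end{equation}
In statements that involve $\tau$, it is understood that $\tau\ge\tau_0$ and $\kappa=\kappa(\tau)$.

More generally, let $\kappa$ lie in the sector $\Sigma=\{\kappa\ne0:|\arg\kappa|<\pi/4\}$. The outgoing solution of $(\Delta^2-\kappa^4)\Phi_\kappa=-\delta_0$, continued analytically to $\Sigma$, is
\[
\Phi_\kappa=\frac{g_{\ii\kappa}-g_\kappa}{2\kappa^2},\qquad
g_\kappa(z)=\begin{cases}\frac\ii4H_0^{(1)}(\kappa|z|),&d=2,\\ e^{\ii\kappa|z|}/(4\pi|z|),&d=3.\end{cases}
\]
Since $\delta_0\in H^{-2}$, the function $\Phi_\kappa$ lies in $H^2_{loc}$ and is continuous. It satisfies
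\begin{equation}\label{eq:scale}
\Phi_{\lambda\kappa}(z)=\lambda^{d-4}\Phi_\kappa(\lambda z),\qquad\lambda>0.
\end{equation}
If $\Im\kappa>0$, then $e^{\Im\kappa|z|}\Phi_\kappa(z)$ is bounded and $\hat\Phi_\kappa=-(|\xi|^4-\kappa^4)^{-1}$. We write $\Phi_\kappa^x=\Phi_\kappa(\cdot-x)$, and for $x\in V$ we define the normalized incident wave
\[
\phi=\phi_{x,\tau}:=\tau^{\frac{7-d}2}\chi_0\Phi_\kappa^x.
\]

\begin{lemma}\label{lm:Phi}
{\rm(i)} One can write $\Phi_\kappa(z)=\sum_{\omega\in\{\ii,-1\}}e^{\omega\kappa|z|}b_\omega(|z|)$, where
\[
|(r\partial_r)^lb_\omega(r)|\le C_l\,\tau^{\frac{d-7}2}r^{\frac{1-d}2}\quad\text{for all }r>0,\ l\ge0.
\]
{\rm(ii)} For a constant $c_d$ with $|c_d|=\frac14(2\pi)^{(1-d)/2}$,
\[
\phi(z)=e^{\ii\tau|x-z|}\chi_0(z)\big(c_d|x-z|^{\frac{1-d}2}+O(\tau^{-1})\big),
\]
where each $z$-derivative of the error is also $O(\tau^{-1})$. Moreover, $\|\phi\|_{H^s}\lesssim\tau^s$ for $s\ge0$, and $\|\nabla_{x,\tau}\phi\|_{H^2}\lesssim\tau^3$.
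\end{lemma}

\begin{proof}
For $d=3$, both representations follow from the formula for $g_\kappa$ and \eqref{eq:kappa}. For $d=2$, consider $h(\zeta)=e^{-\ii\zeta}H_0^{(1)}(\zeta)$ in the sector $|\arg\zeta|\le3\pi/4$. It has a logarithmic singularity at $0$, and equals $(2/\pi\zeta)^{1/2}e^{-\ii\pi/4}(1+O(|\zeta|^{-1}))$ at infinity \cite[Section 9.2]{AS}. Thus $|h(\zeta)|\lesssim|\zeta|^{-1/2}$. By Cauchy's estimates, both this bound and the bound on the error persist under $\zeta\partial_\zeta$ in $|\arg\zeta|\le5\pi/8$. Now take $\zeta=\kappa r$ and $\zeta=\ii\kappa r$.

The Sobolev bounds follow from (i), since $|x-z|$ is bounded below. For the $\tau$-derivative, use the identity $\kappa\partial_\kappa\Phi_\kappa=(d-4+z\cdot\nabla)\Phi_\kappa$, which comes from \eqref{eq:scale}.
\end{proof}

\subsection{Integral operators}

In this subsection $\rho$ is any element of $H^{-2}$ with compact support in $B$. Let $Y=\{f\in H^{-2}(\R^d):\supp f\subset\overline B\}$, the dual space of $H^2(B)$. As $H^2$ is an algebra for $d\le3$,
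\begin{equation}\label{eq:prod}
\|\rho v\|_{H^{-2}}\lesssim\|\rho\|_{H^{-2}}\|v\|_{H^2(B)}.
\end{equation}
We also have the Moser and Gagliardo--Nirenberg inequalities
\[
\||v|^2\|_{H^2}\lesssim\|v\|_{L^\infty}\|v\|_{H^2}\lesssim\|v\|_{L^2}^{1/4}\|v\|_{H^2}^{7/4}.
\]
With Young's inequality they give
\begin{equation}\label{eq:form}
|\langle\rho,|v|^2\rangle|\le\tfrac12\|\Delta v\|_{L^2}^2+C\big(1+\|\rho\|_{H^{-2}}^8\big)\|v\|_{L^2}^2,\qquad v\in H^2(\R^d).
\end{equation}

For $f\in Y$, define
\[
\cH f=\Phi_\kappa*f,\qquad\cK f=\rho\,\cH f.
\]
Fix $\chi\in C_0^\infty(\R^d)$ with $\chi=1$ for $|z|\le3R$, so that $\cH f=(\chi\Phi_\kappa)*f$ near $\overline B$. Introduce the weight and the norm
\[
w_\tau(r)=(1+|r-\tau|)(\tau+r)^3,\qquad\|f\|_\tau^2=\int_{\R^d}\frac{|\hat f(\xi)|^2}{w_\tau(|\xi|)}\,d\xi.
\]
Since $\tau^{-1}\langle\xi\rangle^4\lesssim w_\tau(|\xi|)\lesssim\tau^4\langle\xi\rangle^4$, this is an equivalent norm on $Y$ for each $\tau$. Splitting the integrals at $\tau/2$ and $2\tau$, we find for $0<\beta<4$ that
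\begin{equation}\label{eq:w}
\int_0^\infty\frac{r^{\beta-1}}{w_\tau(r)}\,dr\lesssim\tau^{\beta-4}\log\tau,\qquad\int_0^\infty\frac{r^{d-1}}{w_\tau(r)^2}\,dr\lesssim\tau^{d-7}.
\end{equation}

\begin{lemma}\label{lm:H}
We have $|\widehat{\chi\Phi_\kappa}(\xi)|\lesssim1/w_\tau(|\xi|)$. Consequently,
\begin{equation}\label{eq:H}
|\langle g,\cH f\rangle|\lesssim\|f\|_\tau\|g\|_\tau\quad(f,g\in Y),\qquad\|\cH\|_{L^2(B)\to L^2(B)}\lesssim\tau^{-3}.
\end{equation}
\end{lemma}

\begin{proof}
By continuity it is enough to give a uniform bound for $\Re\kappa=\tau$ and $0<\Im\kappa\le1$. In polar coordinates,
\[
\widehat{\chi\Phi_\kappa}(\xi)=-\frac1{(2\pi)^d}\int_0^\infty\frac{h(r)}{r^4-\kappa^4}\,dr,\qquad h(r)=r^{d-1}\int_{\mathbb S^{d-1}}\hat\chi(\xi-r\theta)\,d\theta.
\]
The function $\hat\chi$ is Schwartz, and any sphere meets a unit ball in a set of bounded area. Therefore $|h(r)|\lesssim(1+|r-|\xi||)^{-6}$, and $h'$ obeys the same bound for $r\ge1$. Note also that
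\begin{equation}\label{eq:slow}
w_\tau(|\xi|)\le w_\tau(r)\,(1+|r-|\xi||)^4.
\end{equation}

Where $|r-\tau|\ge1$, we have $|r^4-\kappa^4|\gtrsim w_\tau(r)$. By \eqref{eq:slow}, this region contributes $O(1/w_\tau(|\xi|))$.

Where $|r-\tau|<1$, write the integrand as $h_1(r)/(r-\kappa)$. Then $|h_1|+|h_1'|\lesssim1/w_\tau(|\xi|)$, again by \eqref{eq:slow}. Split $h_1(r)$ into $h_1(\tau)$ and $h_1(r)-h_1(\tau)$. The inequalities $|\int_{\tau-1}^{\tau+1}(r-\kappa)^{-1}dr|\le\pi$ and $|r-\tau|\le|r-\kappa|$ give the required bound.

Finally, \eqref{eq:H} follows from Plancherel's theorem and $w_\tau\ge\tau^3$.
\end{proof}

\begin{lemma}\label{lm:K}
The operators $\cK$ are compact on $Y$ and depend holomorphically on $\kappa\in\Sigma$. There is a constant $C_0$, independent of $\rho$ and $\tau$, such that
\begin{equation}\label{eq:K}
\|\cK f\|_\tau\le C_0\Big(\int_{\R^d}\frac{|\hat\rho(\zeta)|^2}{(\tau+|\zeta|)^4}\,d\zeta\Big)^{\frac12}\|f\|_\tau,\qquad f\in Y.
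\end{equation}
\end{lemma}

\begin{proof}
The finite measure
\[
(\Delta^2+1)(\chi\Phi_\kappa)=-\delta_0+(\kappa^4+1)\chi\Phi_\kappa+[\Delta^2,\chi]\Phi_\kappa
\]
is holomorphic in $\kappa$. Hence $\cH:Y\to H^2(B)$ is bounded and holomorphic. Multiplication by $\rho$ is compact from $H^2(B)$ to $Y$, because by \eqref{eq:prod} it is a norm limit of multiplications by functions in $C_0^\infty(B)$.

By Lemma \ref{lm:H},
\[
|\widehat{\cK f}(\xi)|\lesssim\int|\hat\rho(\xi-\eta)|\frac{|\hat f(\eta)|}{w_\tau(|\eta|)}\,d\eta.
\]
The Cauchy--Schwarz inequality then yields
\[
\|\cK f\|_\tau^2\lesssim\|f\|_\tau^2\int|\hat\rho(\zeta)|^2W(\zeta)\,d\zeta,\qquad W(\zeta)=\int\frac{d\xi}{w_\tau(|\xi|)\,w_\tau(|\xi-\zeta|)}.
\]
By Cauchy--Schwarz and \eqref{eq:w}, $W\lesssim\tau^{d-7}\le\tau^{-4}$ everywhere. If $|\zeta|\ge4\tau$, then one of $|\xi|$ and $|\xi-\zeta|$ is at least $|\zeta|/2\ge2\tau$, and the corresponding weight is $\gtrsim|\zeta|^4$. In that case $W(\zeta)\lesssim|\zeta|^{-4}\tau^{d-4}\log\tau\lesssim|\zeta|^{-4}$. Thus $W(\zeta)\lesssim(\tau+|\zeta|)^{-4}$ for all $\zeta$.
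\end{proof}

\subsection{The random potential}

Under Assumption \ref{as}, $Q$ maps $H^{-m/2}$ boundedly into $H^{m/2}$. Therefore
\begin{equation}\label{eq:var}
\E|\langle\rho,f\rangle|^2=\langle Qf,\bar f\rangle\lesssim\|f\|_{H^{-m/2}}^2
\end{equation}
for Schwartz functions $f$. Testing $Q$ on exponentials gives
\begin{equation}\label{eq:rhohat}
\E|\hat\rho(\xi)|^2=\int_{\overline D}c(z,\xi)\,dz=|\xi|^{-m}\Big(\int_D\mu\,dz+O(|\xi|^{-1})\Big),\qquad|\xi|\to\infty.
\end{equation}

\begin{lemma}\label{lm:reg}
Let $s<(m-d)/2$. Then $\|\rho\|_{H^s}$ has moments of all orders. If also $s>0$, then $\|\rho\|_{L^\infty}\le X$ and $\|\rho-P_\Lambda\rho\|_{L^\infty}\le X\Lambda^{-s}$ for all $\Lambda=2^j$, $j\ge0$.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{eq:rhohat}, the equivalence of Gaussian moments, and Minkowski's inequality.

For the second, let $\rho_j=(P_{2^{j+1}}-P_{2^j})\rho$. By \eqref{eq:var}, $\rho_j(z)$ is Gaussian with variance $O(2^{j(d-m)})$. Outside $B$, it is bounded by $C_N2^{-jN}\langle z\rangle^{-N}\|\rho\|_{L^2}$ for every $N$. Bernstein's inequality gives, for $2\le p<\infty$,
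\[
\E\|\rho_j\|_{L^\infty}^p\lesssim2^{jd}\,\E\|\rho_j\|_{L^p}^p\lesssim2^{jd+jp(d-m)/2}.
\]
Taking $p$ large, we see that $X=\|P_1\rho\|_{L^\infty}+\sum_j2^{js}\|\rho_j\|_{L^\infty}$ has all moments.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:sharp}]
The case $m>d-4$ follows from Lemma \ref{lm:reg} and \eqref{eq:form}.

Let $m\le d-4$, and put $F_N=\int_{|\xi|<N}\langle\xi\rangle^{-4}|\hat\rho|^2d\xi$. By \eqref{eq:rhohat}, $\E F_N\to\infty$. As the squared norm of a Gaussian vector, $F_N$ has the law of $\sum_j\lambda_j\zeta_j^2$, with $\lambda_j\ge0$ and independent standard normal $\zeta_j$. Hence
\[
\E e^{-F_N}=\prod_j(1+2\lambda_j)^{-1/2}\le(1+2\E F_N)^{-1/2}\to0.
\]
Thus $\rho\notin H^{-2}$ almost surely.

It remains to show that \eqref{eq:energy} implies $\rho\in H^{-2}$. Let $f\in C_0^\infty$ be real with $\|f\|_{H^2}\le c_0$, where $c_0$ is small, and put $v_\pm=\chi_1\sqrt{1\pm f}$. Expanding the square root in the algebra $H^2$ shows that $\|v_\pm\|_{H^2}\lesssim1$. Also $\langle\rho,v_\pm^2\rangle=\langle\rho,1\rangle\pm\langle\rho,f\rangle$. So \eqref{eq:energy} bounds $|\langle\rho,f\rangle|$ independently of $f$, which means that $\rho\in H^{-2}$.
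\end{proof}

The next lemma converts moment bounds into uniform bounds.

\begin{lemma}\label{lm:net}
Let $F(y,\tau)$ be a random function of $y$ in a compact subset of a Euclidean space and of $\tau\ge\tau_1\ge1$. Suppose that $(\E|F(y,\tau)|^p)^{1/p}\le C_p\tau^a$ for all $p<\infty$. Suppose also that, for some $N\ge0$ and all $L\ge\tau_1$, $F$ is Lipschitz on $\{L\le\tau\le2L\}$ with constant $XL^N$. Then for each $\epsilon>0$ we have $|F(y,\tau)|\le X\tau^{a+\epsilon}$ for all $y$ and $\tau$.
\end{lemma}

\begin{proof}
In the block $L\le\tau\le2L$, take a net of mesh $L^{-N-|a|}$ with $O(L^J)$ points, where $J$ is independent of $L$. The supremum of $|F|$ over the block exceeds its maximum over the net by at most $XL^a$. This supremum therefore has $L^p(\mathbb P)$ norm $O(L^{a+J/p})$. Take $p>J/\epsilon$, multiply by $L^{-a-\epsilon}$, and sum over $L=2^j\tau_1$.
\end{proof}

\section{The Lippmann--Schwinger equation}\label{sec:LS}

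We solve the direct problem for the unknown $f=\rho u$. No unique continuation principle is needed.

\subsection{Well-posedness}

\begin{theorem}\label{tm:direct}
Let $\rho\in H^{-2}$ have compact support in $B$. Then
\[
\cT:=({\rm Id}-\cK)^{-1}\rho:\ H^2(B)\to Y
\]
is meromorphic in $\kappa\in\Sigma$. Call $k$ regular if ${\rm Id}-\cK$ is invertible at $\kappa=\kappa(k)$. For regular $k$, the problem \eqref{eq:model}--\eqref{eq:rad} has a unique solution in $H^2_{loc}(\R^d)$, and
\begin{equation}\label{eq:us}
u^s(x,y,k)=\langle\cT\Phi_\kappa^y,\Phi_\kappa^x\rangle.
\end{equation}
All large $k$ are regular. If $\rho$ is real and $\sigma>0$, then every $k>0$ is regular, and
\begin{equation}\label{eq:poly}
|u^s(x,x,k)|\lesssim k+\|\rho\|_{H^{-2}}^8\quad\text{for }k\ge1.
\end{equation}
\end{theorem}

\begin{proof}
The integral in \eqref{eq:K} tends to zero as $\tau\to\infty$, by dominated convergence. Thus large $k$ are regular, and the analytic Fredholm theorem gives the meromorphy.

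Suppose that $(\Delta^2-\kappa^4)v=0$ in $\R^d$ and that $v$ satisfies \eqref{eq:rad}. The functions $(\Delta\mp\kappa^2)v$ satisfy the first condition in \eqref{eq:rad}. They solve the Helmholtz equation in $\R^d$ with wavenumbers $\lambda=\kappa$ and $\lambda=\ii\kappa$, respectively. Each of their spherical harmonic coefficients therefore has the form $Cr^{1-d/2}J_\nu(\lambda r)$. After applying $r^{(d-1)/2}(\partial_r-\ii\kappa)$, its modulus is asymptotic to a positive multiple of $|C||\lambda+\kappa|e^{r\Im\lambda}$. Hence $C=0$, and so $v=0$.

Both $\Phi_\kappa^y$ and $\cH f$, for $f\in Y$, satisfy \eqref{eq:rad}. It follows that $u\in H^2_{loc}$ solves the scattering problem if and only if $u=\Phi_\kappa^y+\cH(\rho u)$. Equivalently,
\[
u=\Phi_\kappa^y+\cH f,\qquad({\rm Id}-\cK)f=\rho\Phi_\kappa^y.
\]
This proves unique solvability and \eqref{eq:us}.

Now let $\rho$ be real and $\sigma>0$. If $f=\cK f$, then $v=\cH f\in H^2(\R^d)$ solves $(\Delta^2-\kappa^4+\rho)v=0$. Pairing with $\bar v$ and taking imaginary parts gives $\sigma k\|v\|_{L^2}^2=0$. So $f=\rho v=0$, and $k$ is regular.

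The same pairing in \eqref{eq:model} gives $\sigma k\|u\|_{L^2}^2\le|u(y)|\lesssim\|u\|_{H^2}$. Its real part, together with \eqref{eq:form}, gives for $k\ge1$
\[
\|u\|_{H^2}^2\lesssim\big(k^2+\|\rho\|_{H^{-2}}^8\big)\|u\|_{L^2}^2+\|u\|_{H^2}\lesssim\big(k+\|\rho\|_{H^{-2}}^8\big)\|u\|_{H^2}.
\]
This also applies with $\rho=0$, and \eqref{eq:poly} follows from $H^2\subset L^\infty$.
\end{proof}

\begin{remark}\label{rk:emb}
For $\sigma=0$, irregular wavenumbers occur even for smooth real potentials. To recall the standard example, take a positive smooth function $v$ that equals $g_{\ii\kappa}$ outside a ball, and put $\rho=(\kappa^4v-\Delta^2v)/v$. Then $\rho\in C_0^\infty$, and $v$ is an exponentially decaying solution of the homogeneous equation. For this reason we average over $[K,2K]$ and truncate in Theorem \ref{tm:main}(iii). By dyadic summation, the averages $\frac1K\int_{K_0}^K$ have the same almost sure limit as $M_K$ whenever $K_0$ is large enough for the given realization.
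\end{remark}

\subsection{Born series}

From here to the end of Section \ref{sec:mu}, Assumption \ref{as} holds with $m>d-4$. Fix $0<\gamma<\min\{2,(m-d+4)/2\}$ and set
\[
\tau_*=\max\big\{\tau_0,\ (2C_0\|\rho\|_{H^{\gamma-2}})^{1/\gamma}\big\}.
\]
By Lemma \ref{lm:reg}, $\tau_*$ has all moments. Since $(\tau+|\zeta|)^{-4}\le\tau^{-2\gamma}\langle\zeta\rangle^{2\gamma-4}$, the bound \eqref{eq:K} gives
\begin{equation}\label{eq:half}
\|\cK f\|_\tau\le\tfrac12\|f\|_\tau\quad\text{for }\tau\ge\tau_*.
\end{equation}
For these $\tau$ the Born series $\sum_n\cK^n$ converges. For $x\in V$, formula \eqref{eq:us} becomes $u^s(x,\tau)=u_1(x,\tau)+b(x,\tau)$, where
\begin{equation}\label{eq:born}
u_1=\tau^{d-7}\langle\rho,\phi^2\rangle,\qquad b=\tau^{d-7}\big\langle\rho\phi,\cH({\rm Id}-\cK)^{-1}(\rho\phi)\big\rangle.
\end{equation}

\section{The inverse problem for the strength}\label{sec:mu}

We first determine the law of the frequency average of $u_1$. We then show that the residual $b$ is negligible at each frequency.

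\subsection{The analysis of $u_1$}

Define the Gaussian process
\[
Z(x,\tau)=\tau^{\frac m2+7-d}u_1(x,\tau)=\tau^{\frac m2}\langle\rho,\phi_{x,\tau}^2\rangle,\qquad x\in V,\ \tau\ge\tau_0.
\]

We use the standard expansion of a pseudo-differential operator applied to an oscillating function \cite[Theorem 18.1]{S}. If $\varphi$ is a smooth real phase without critical points and $A$ is a smooth compactly supported amplitude, then
\begin{equation}\label{eq:psdo}
e^{-\ii\lambda\varphi}Q(e^{\ii\lambda\varphi}A)=c(z,\lambda\nabla\varphi)A+O(\lambda^{-m-1})\quad\text{in }C^\infty,\quad\lambda\to\infty.
\end{equation}
The expansion is uniform when $\varphi$ and $A$ are bounded in $C^\infty$ and $|\nabla\varphi|$ is bounded below.

\begin{lemma}\label{lm:cov}
For $x\in V$, large $K$, $\tau,\tau'\in[K/2,3K]$, and every $N$,
\begin{align*}
\E\big[Z(x,\tau)\overline{Z(x,\tau')}\big]&=T(x,\tau-\tau')+O\big(K^{-1}\langle\tau-\tau'\rangle^{-N}\big),\\
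\E\big[Z(x,\tau)Z(x,\tau')\big]&=O(K^{-N}).
\end{align*}
Moreover, $|T(x,t)|\le C_N\langle t\rangle^{-N}$.
\end{lemma}

\begin{proof}
Put $r=|x-z|$. Near $\supp\chi_0$, this is a smooth function of $z$ with $|\nabla r|=1$. Integration by parts gives the bound on $T$. By Lemma \ref{lm:Phi}(ii) and \eqref{eq:psdo} with $\lambda=2\tau$,
\[
Q(\phi_{x,\tau}^2)=(2\tau)^{-m}e^{2\ii\tau r}\big(c_d^2\,\mu\,r^{1-d}+O(K^{-1})\big),
\]
with the error measured in $C^\infty$. The first expectation is $(\tau\tau')^{m/2}\langle Q(\phi_{x,\tau}^2),\overline{\phi_{x,\tau'}^2}\rangle$, which equals
\[
\Big(\frac{\tau'}\tau\Big)^{\frac m2}\int e^{2\ii(\tau-\tau')r}\big(2^{-m}|c_d|^4\mu\,r^{2-2d}+K^{-1}A\big)\,dz
\]
with $A$ bounded in $C^\infty$ and supported in $\overline D$. Integrate by parts in the term containing $A$, and use $(\tau'/\tau)^{m/2}=1+O(|\tau-\tau'|/K)$. This gives the first formula. The second expectation is an integral of the same kind with phase $2(\tau+\tau')r$, so it is $O(K^{-N})$.
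\end{proof}

Fix $t_0\ge0$, and for $|t|\le t_0$ and large $K$ let
\[
M_K^{(1)}(x,t)=\frac1K\int_K^{2K}Z(x,\tau+t)\overline{Z(x,\tau)}\,d\tau.
\]

\begin{theorem}\label{tm:u1}
For every $\epsilon>0$, uniformly in $x\in V$ and $|t|\le t_0$,
\[
|Z(x,\tau)|\le X\tau^\epsilon,\qquad|M_K^{(1)}(x,t)-T(x,t)|\le XK^{-\frac12+\epsilon}.
\]
In addition, $\sqrt K(M_K^{(1)}(x,0)-T(x,0))$ converges in law to a centered Gaussian of variance $v(x):=\int_\R|T(x,t)|^2dt$.
\end{theorem}

\begin{proof}
Lemma \ref{lm:cov} gives $\E|Z|^2\lesssim1$ and $\E M_K^{(1)}(x,t)=T(x,t)+O(K^{-1})$. With Isserlis' formula, it also gives
\begin{equation}\label{eq:variance}
\begin{aligned}
\E\big|M_K^{(1)}-\E M_K^{(1)}\big|^2&=\frac1{K^2}\int_K^{2K}\!\!\int_K^{2K}|T(x,\tau-\tau')|^2d\tau\,d\tau'+O(K^{-2})\\
&=\frac{v(x)}K+O(K^{-2}).
\end{aligned}
\end{equation}
On the sum of the Gaussian chaoses of degree at most two, all $L^p$ norms with $2\le p<\infty$ are equivalent \cite[Chapter 5]{J}. So every such norm of $Z$ is $O(1)$, and every such norm of $M_K^{(1)}-T$ is $O(K^{-1/2})$. By Lemma \ref{lm:Phi}(ii), the first derivatives of these two functions are bounded by $1+\|\rho\|_{H^{-2}}^2$ times a polynomial in the frequency. Lemma \ref{lm:net} now gives the two uniform bounds.

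For the last claim, regard $Z(x,\cdot)$ as a Gaussian vector in the real Hilbert space $L^2([K,2K];\mathbb C)$. Let $\lambda_j$ be the eigenvalues of its covariance operator. Then $KM_K^{(1)}(x,0)$ has the law of $\sum_j\lambda_j\zeta_j^2$, with independent standard normal $\zeta_j$. Lemma \ref{lm:cov} and Schur's test give $\lambda_j\lesssim1$, and \eqref{eq:variance} gives $2\sum_j\lambda_j^2=Kv(x)+O(1)$. Hence, for fixed $\vartheta\in\R$,
\begin{align*}
\log\E\exp\Big(\frac{\ii\vartheta}{\sqrt K}\sum_j\lambda_j(\zeta_j^2-1)\Big)&=-\frac{\vartheta^2}K\sum_j\lambda_j^2+O\Big(K^{-\frac32}\sum_j\lambda_j^3\Big)\\
&\longrightarrow-\frac{\vartheta^2v(x)}2.
\end{align*}
The bias $O(K^{-1})$ does not affect the limit.
\end{proof}

\subsection{The analysis of the residual}

For $q\in L^\infty$ supported in $\supp\chi_1$, denote the normalized $n$th Born term by
\[
B_n(q)=\big\langle q\phi,(\cH q)^{n-1}\phi\big\rangle.
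\]
The following lemma shows that a slowly varying potential returns almost no echo, wherever the source lies outside its support.

\begin{lemma}\label{lm:euler}
Let $n\ge2$ and $\Lambda\ge1$. Suppose that $q$ is smooth, is supported in $\supp\chi_1$, and satisfies $\|\nabla^lq\|_{L^\infty}\le C_lA\Lambda^l$ for all $l\ge0$. Then $|B_n(q)|\lesssim A^n(\Lambda/\tau)^N$ for every $N$, uniformly in $x\in V$.
\end{lemma}

\begin{proof}
Put $z_0=z_{n+1}=x$ and $r_j=|z_j-z_{j+1}|$. By Lemma \ref{lm:Phi}(i), $B_n(q)$ is the sum, over $\omega_0,\dots,\omega_n\in\{\ii,-1\}$, of the integrals $\int e^{\kappa\Psi}G\,dz_1\cdots dz_n$, where
\[
\Psi=\sum_{j=0}^n\omega_jr_j,\qquad G=\tau^{7-d}\prod_{j=0}^nb_{\omega_j}(r_j)\prod_{j=1}^nq(z_j).
\]
We have $\Re(\kappa\Psi)\le0$. On the support of $G$ we also have $|\Psi|\ge2^{-1/2}\sum_jr_j\gtrsim1$, because $r_0$ is bounded below.

The vector field $L=\sum_{j=1}^n(z_j-x)\cdot\nabla_{z_j}$ satisfies $Lr_j=r_j$ for every $j$. Therefore $L\Psi=\Psi$, and Lemma \ref{lm:Phi}(i) gives
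\[
|L^lG|\lesssim A^n\Lambda^l\prod_{j=0}^nr_j^{\frac{1-d}2}.
\]
The last product is integrable over $(\supp\chi_1)^n$, uniformly in $x\in V$.

Integrate by parts $N$ times, using $e^{\kappa\Psi}=(\kappa\Psi)^{-1}Le^{\kappa\Psi}$. This is justified in polar coordinates of $\R^{nd}$ centered at $(x,\dots,x)$: on almost every ray, the integrand is smooth and compactly supported away from the center. The transpose of $L$ is $-L-nd$, and $L\Psi^{-l}=-l\Psi^{-l}$. Each step thus gains a factor $O(\Lambda/\tau)$.
\end{proof}

\begin{theorem}\label{tm:b}
Let $\alpha=\min\{4-d+\frac m2,\ 3-\frac d2\}$. Then $\alpha>\frac12$, and for every $\epsilon>0$
\[
\tau^{\frac m2+7-d}|b(x,\tau)|\le X\tau^{-\alpha+\epsilon}\quad\text{for all }x\in V,\ \tau\ge\tau_*.
\]
\end{theorem}

\begin{proof}
The inequality $\alpha>\frac12$ follows from $m>d-4$ and $d\le3$. Below, $\epsilon'>0$ is small in terms of $\epsilon$ and $m$.

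\emph{The case $d-4<m\le d$.} By \eqref{eq:born}, \eqref{eq:H} and \eqref{eq:half},
\begin{equation}\label{eq:b}
\tau^{7-d}|b|\lesssim\|\rho\phi\|_\tau^2.
\end{equation}
Let $m'=m$ if $m<d-1$, and $m'=d-1-\epsilon'$ otherwise. Since $m'\le m$, applying \eqref{eq:var} to $\phi e^{-\ii\xi\cdot z}$ gives
\[
\E\|\rho\phi\|_\tau^2\lesssim\int|\hat\phi(\zeta)|^2J(\zeta)\,d\zeta,\qquad J(\zeta)=\int\frac{\langle\zeta-\xi\rangle^{-m'}}{w_\tau(|\xi|)}\,d\xi.
\]

If $0<m'<d-1$, the integral of $|\zeta-\xi|^{-m'}$ over the sphere $|\xi|=r$ is $O(r^{d-1-m'})$, uniformly in $\zeta$. Then \eqref{eq:w} gives $J\lesssim\tau^{d-4-m'}\log\tau$.

If $m'\le0$, use $\langle\zeta-\xi\rangle^{|m'|}\lesssim\langle\zeta\rangle^{|m'|}+|\xi|^{|m'|}$. Since $d+|m'|<4$, \eqref{eq:w} gives $J(\zeta)\lesssim(\langle\zeta\rangle^{|m'|}+\tau^{|m'|})\tau^{d-4}\log\tau$.

In both cases, the Sobolev bounds on $\phi$ yield
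\[
\E\|\rho\phi\|_\tau^2\lesssim\tau^{d-4-m'}\log\tau.
\]
Each $\widehat{\rho\phi}(\xi)$ is Gaussian, so Minkowski's inequality gives the same bound for every $L^p(\mathbb P)$ norm of $\|\rho\phi\|_\tau^2$. The Lipschitz hypothesis of Lemma \ref{lm:net} follows from \eqref{eq:prod}, Lemma \ref{lm:Phi}(ii) and $|\partial_\tau\log w_\tau|\le4$. Hence \eqref{eq:b} gives
\[
\tau^{\frac m2+7-d}|b|\le X\tau^{\frac m2+d-4-m'+\epsilon'}.
\]
The exponent is $d-4-\frac m2+\epsilon'$ if $m<d-1$. Otherwise it is $\frac m2-3+2\epsilon'\le\frac d2-3+2\epsilon'$. Both are at most $-\alpha+\epsilon$.

\emph{The case $m>d$.} Fix an integer $n_0\ge2$ with $3n_0\ge\frac m2+3$, and expand
\[
\tau^{7-d}b=\sum_{n=2}^{n_0}B_n(\rho)+\big\langle\rho\phi,\cH({\rm Id}-\cK)^{-1}\cK^{n_0-1}(\rho\phi)\big\rangle.
\]
We have $\|f\|_\tau\lesssim\tau^{-3/2}\|f\|_{L^2}$ and $\|\rho\|_{L^\infty}\le X$. By \eqref{eq:H} and \eqref{eq:half}, the last term is therefore at most $X\tau^{-3n_0}$ in modulus.

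Let $\Lambda$ be the power of two in $(\frac12\tau^{1-\epsilon'},\tau^{1-\epsilon'}]$. Put $q=\chi_1P_\Lambda\rho$ and $s=\frac{m-d}2-\epsilon'>0$. Then $\|\nabla^lq\|_{L^\infty}\le C_l\Lambda^l\|\rho\|_{L^\infty}$, and Lemma \ref{lm:reg} gives $\|\rho-q\|_{L^\infty}\le X\Lambda^{-s}$. By Lemma \ref{lm:euler} with $N\ge3n_0/\epsilon'$, we get $|B_n(q)|\le X\tau^{-3n_0}$. Replacing the $n$ factors $\rho$ by $q$ one at a time, and using the $L^2$ bound in \eqref{eq:H}, we also get
\[
|B_n(\rho)-B_n(q)|\le X\tau^{-3(n-1)}\Lambda^{-s}.
\]
Altogether,
\[
\tau^{\frac m2+7-d}|b|\le X\big(\tau^{-3}+\tau^{\frac m2-3-(1-\epsilon')s}\big)\le X\tau^{\frac d2-3+\epsilon}.\qedhere
\]
\end{proof}

\subsection{The proof of Theorem \ref{tm:main}}

Fix $\beta$ with $\frac12<\beta<\min\{\alpha,1\}$. Apply Theorems \ref{tm:u1} and \ref{tm:b} with small $\epsilon$, and note that $(\tau+t)/\tau=1+O(\tau^{-1})$. We obtain
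\begin{equation}\label{eq:compare}
\Big|\tau^{m+14-2d}u^s(x,\tau+t)\overline{u^s(x,\tau)}-Z(x,\tau+t)\overline{Z(x,\tau)}\Big|\le X\tau^{-\beta}
\end{equation}
for $x\in V$, $|t|\le t_0$ and $\tau\ge\tau_*+2t_0$. Thus $|M_K-M_K^{(1)}|\le XK^{-\beta}$ once $K\ge\tau_*+2t_0$. Since $\beta>\frac12$, parts (i) and (ii) follow from Theorems \ref{tm:direct} and \ref{tm:u1}. One event of full probability serves in (i), because countably many choices of $V$, $t_0$ and $\epsilon$ suffice.

For (iii), take $t_0=0$. By Lemma \ref{lm:cov}, $\E|Z|^2=T(x,0)+O(\tau^{-1})$. On the event $\{\tau\ge\tau_*\}$ we use \eqref{eq:compare}. Its complement has probability $O(\tau^{-N})$ for all $N$. By Cauchy--Schwarz, the complement contributes $O(\tau^{-N})$ to $\E|Z|^2$. If $\sigma>0$, the same holds for $\E|u^s|^2$, by \eqref{eq:poly}.

If $\sigma=0$, the truncated quantity is bounded, so the complement is again negligible. On $\{\tau\ge\tau_*\}$ we have $|u^s|\le X\tau^{-1}$, since $\frac m2+7-d>3$. The truncation is therefore active only with probability $O(\tau^{-N})$, and (iii) follows.

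For (iv), let $\mu$ now denote the difference of two strengths. For $x\notin\overline D$, let $\nu_x$ be the image of the measure $|x-z|^{2-2d}\mu(z)dz$ under $z\mapsto|x-z|$. It has compact support in $(0,\infty)$. If $T(x,\cdot)=0$, then $\nu_x=0$ by Fourier inversion.

Suppose instead that $T(\cdot,0)=0$ on an open set $\Gamma$. As in \cite{LPS}, apply powers of $\Delta_x$. Since $\Delta r^{-p}=p(p+2-d)r^{-p-2}$ and $2d-2>d-2$, we get $\int r^{-2j}d\nu_x=0$ for all $j\ge0$. By the Weierstrass theorem, $\nu_x=0$ for $x\in\Gamma$ in this case too.

We finish with the harmonic polynomial argument of Lin and Pinkus; see \cite{AQ}. The polynomials $p_j(x)=\int|x-z|^{2j}\mu(z)dz$ vanish on $\Gamma$. Moreover, $p_0$ is constant and $\Delta p_j=2j(2j+d-2)p_{j-1}$. By induction, each $p_j$ is harmonic and hence zero. Summing the exponential series gives $e^{-|\cdot|^2}*\mu=0$, so $\mu=0$.

An open piece of a sphere is an admissible $\Gamma$. Indeed, a harmonic polynomial vanishing on it vanishes on the whole sphere, and hence everywhere by the maximum principle.\qed

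\section{The inverse problem for the potential}\label{sec:rho}

This section uses no probability. We take $B$ large enough to contain the supports of the potentials.

\subsection{Integration over hyperplanes}

For a unit vector $\mathbf e$, let $\mathbb S_{\mathbf e}$ be the set of unit vectors orthogonal to $\mathbf e$, with its uniform probability measure $d\theta$. It is a circle if $d=3$ and a pair of points if $d=2$.

\begin{lemma}\label{lm:plane}
Let $0<\arg\kappa<\pi/4$. Let $S$ be a bounded bilinear form on $H^2(B)$ such that $S(\Phi_\kappa^x,\Phi_\kappa^x)=0$ for all $|x|>R$. Then
\begin{equation}\label{eq:avg}
\int_{\mathbb S_{\mathbf e}}S\big(e^{(a\mathbf e+\ii\lambda\theta)\cdot z},e^{(a\mathbf e-\ii\lambda\theta)\cdot z}\big)\,d\theta=0
\end{equation}
for every unit vector $\mathbf e$ and all $a,\lambda\in\mathbb C$ with $\lambda^2=\kappa^2+a^2$.
\end{lemma}

\begin{proof}
Choose coordinates $z=(z',z_d)$ with $z_d=\mathbf e\cdot z$. For $s\ge0$, let
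\[
a_1(s)=(s-\kappa^2)^{1/2},\qquad a_2(s)=(s+\kappa^2)^{1/2},
\]
where the roots have positive real part. Since $a_j'=1/(2a_j)$, each $\Re a_j$ is strictly increasing. Furthermore,
\begin{equation}\label{eq:a}
0<\Re a_1(0)=\Im\kappa<\Re\kappa=\Re a_2(0).
\end{equation}

Let $h>R$. The map $x'\mapsto\Phi_\kappa^{(x',h)}$ is a Schwartz function with values in $H^2(B)$. The operator $a^2-\partial_h^2$ has the decaying fundamental solution $e^{-a|h|}/(2a)$. Hence, for $z\in B$ and $\xi\in\R^{d-1}$,
\[
\int_{\R^{d-1}}e^{\ii\xi\cdot x'}\Phi_\kappa^{(x',h)}(z)\,dx'=\frac1{4\kappa^2}\sum_{j=1}^2\frac{(-1)^j}{a_j}\,e^{-a_jh}\,e^{\ii\xi\cdot z'+a_jz_d},
\]
where $a_j=a_j(|\xi|^2)$. Integrate the hypothesis over the hyperplane $x_d=h$. Parseval's identity gives
\begin{equation}\label{eq:laplace}
\sum_{j,l=1}^2\int_{\R^{d-1}}e^{-(a_j+a_l)h}F_{jl}(\xi)\,d\xi=0,\qquad h>R,
\end{equation}
where
\[
F_{jl}(\xi)=\frac{(-1)^{j+l}}{a_ja_l}\,S\big(e^{\ii\xi\cdot z'+a_jz_d},e^{-\ii\xi\cdot z'+a_lz_d}\big).
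\]

We have $|F_{jl}|\le C\langle\xi\rangle^4e^{R\,\Re(a_j+a_l)}$, and $\Re a_j\sim|\xi|$ at infinity. So $e^{-(a_j+a_l)(R+1)}F_{jl}\,d\xi$ is a finite measure. Push it forward to $\mathbb C$ by $\xi\mapsto a_j+a_l$, and let $\nu$ be the sum of the four images. Then $\nu$ is supported in $\{\Re w>0\}$, and \eqref{eq:laplace} says that $\int e^{-hw}d\nu(w)=0$ for all $h\ge0$. Multiply by $e^{h\zeta}$ and integrate over $h>0$. This shows that the Cauchy transform
\[
\mathcal C(\zeta)=\int\frac{d\nu(w)}{w-\zeta}
\]
vanishes for $\Re\zeta<0$.

Consider the half-plane $\Pi=\{\Re w<\Re\kappa+\Im\kappa\}$. By \eqref{eq:a}, only the term $j=l=1$ contributes to $\nu$ in $\Pi$. It is carried by the arc $\ell=\{2a_1(s):s\ge0\}\cap\Pi$. This arc is a smooth graph over the nonempty interval $[2\Im\kappa,\Re\kappa+\Im\kappa)$, so $\Pi\setminus\ell$ is open and connected. The function $\mathcal C$ is holomorphic there, and thus vanishes almost everywhere in $\Pi$. Since $\mathcal C$ is locally integrable and $\bar\partial\mathcal C=-\pi\nu$, we conclude that $\nu=0$ in $\Pi$.

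The map $s\mapsto2a_1(s)$ is injective. Therefore the mean of $F_{11}$ over the sphere $|\xi|^2=s$ vanishes for all small $s>0$. This is \eqref{eq:avg} with $a=a_1(s)$ and $\lambda=\sqrt s$.

The integral in \eqref{eq:avg} is entire in $(a,\lambda)$. It is even in $\lambda$, by the substitution $\theta\mapsto-\theta$. Setting $\lambda^2=\kappa^2+a^2$ thus defines an entire function of $a$. This function vanishes on an arc, and hence identically.
\end{proof}

\subsection{Large complex wavenumbers}

For $\theta\in\mathbb S^{d-1}$, define the conjugated operator
\[
\mathcal G_{\kappa,\theta}=e^{-\ii\kappa\theta\cdot z}\,\cH\,e^{\ii\kappa\theta\cdot z}.
\]

\begin{lemma}\label{lm:G}
Let $\rho\in H^{-2}$ have compact support in $B$. As $|\kappa|\to\infty$ along the ray $\arg\kappa=\pi/8$, we have $\|\rho\,\mathcal G_{\kappa,\theta}\|_{Y\to Y}\to0$, uniformly in $\theta$.
\end{lemma}

\begin{proof}
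The operator $\mathcal G_{\kappa,\theta}$ is convolution with $G(z)=e^{-\ii\kappa\theta\cdot z}\Phi_\kappa(z)$. Since $|G(z)|\le e^{\Im\kappa|z|}|\Phi_\kappa(z)|$, the scaling \eqref{eq:scale} gives $\|G\|_{L^\infty}\lesssim|\kappa|^{d-4}$. In particular $G$ is tempered. The equation for $\Phi_\kappa$ becomes $p_1p_2\hat G=-1$, where
\[
p_1(\xi)=|\xi|^2+2\kappa\,\theta\cdot\xi,\qquad p_2(\xi)=p_1(\xi)+2\kappa^2.
\]

Taking the imaginary part of $e^{-\ii\pi/8}p_1$ shows that $|p_1|\ge|\xi|^2\sin(\pi/8)$. If $\Im p_2=0$, then $\theta\cdot\xi=-2\Re\kappa$, and so $\Re p_2\ge2\Re(\kappa^2)>0$. Thus $p_2$ has no real zeros, and it reduces to $|\xi|^2$ at $\kappa=0$. By homogeneity in $(\xi,|\kappa|)$ and compactness, $|p_2|\gtrsim|\xi|^2+|\kappa|^2$.

Split $G=P_1G+(G-P_1G)$. Each derivative of $P_1G$ is $O(|\kappa|^{d-4})$ in $L^\infty$. Convolution with $P_1G$ therefore maps $Y$ into $H^2(B)$ with norm $O(|\kappa|^{-1})$. The Fourier transform of $G-P_1G$ is $-(1-\psi)/(p_1p_2)$, whose modulus is at most $C\langle\xi\rangle^{-2}(|\xi|^2+|\kappa|^2)^{-1}$. For $|\kappa|\ge1$, it follows that
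\[
\|\mathcal G_{\kappa,\theta}\|_{Y\to H^2(B)}\lesssim1,\qquad\|\mathcal G_{\kappa,\theta}\|_{Y\to L^2(B)}\lesssim|\kappa|^{-1}.
\]
By \eqref{eq:prod}, for any $q\in C_0^\infty(B)$,
\[
\|\rho\,\mathcal G_{\kappa,\theta}\|_{Y\to Y}\lesssim\|\rho-q\|_{H^{-2}}+|\kappa|^{-1}\|q\|_{L^\infty}.
\]
Let $|\kappa|\to\infty$, and then let $q\to\rho$ in $H^{-2}$.
\end{proof}

\subsection{The proof of Theorem \ref{tm:pot}}

Let $\cT^{(j)}$ be the operator of Theorem \ref{tm:direct} for $\rho_j$, and put
\[
S_\kappa(f,g)=\big\langle(\cT^{(1)}-\cT^{(2)})f,g\big\rangle.
\]
For $x\in U$, the function $\kappa\mapsto S_\kappa(\Phi_\kappa^x,\Phi_\kappa^x)$ is meromorphic in $\Sigma$. By \eqref{eq:us}, it vanishes on the set $\kappa(I)$, which has an accumulation point in $\Sigma$. So it vanishes identically.

Now let $\arg\kappa=\pi/8$ with $|\kappa|$ large. By Lemma \ref{lm:G}, both operators $\cT^{(j)}$ exist, and
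\begin{equation}\label{eq:conj}
e^{-\ii\kappa\theta\cdot z}\,\cT^{(j)}\,e^{\ii\kappa\theta\cdot z}=({\rm Id}-\rho_j\mathcal G_{\kappa,\theta})^{-1}\rho_j\longrightarrow\rho_j\quad\text{as }|\kappa|\to\infty.
\end{equation}
The convergence is in the operator norm from $H^2(B)$ to $Y$, uniformly in $\theta$.

The distribution $\cT^{(j)}f$ depends only on $\rho_jf$. It is supported in $\supp\rho_j$, since it equals $\rho_j(f+\cH\cT^{(j)}f)$. Hence $S_\kappa(f,g)$ depends only on the restrictions of $f$ and $g$ to an arbitrarily small neighborhood of the two supports. As $\Phi_\kappa$ is real analytic away from $0$, the function $x\mapsto S_\kappa(\Phi_\kappa^x,\Phi_\kappa^x)$ is real analytic off these supports. It vanishes on $U$, and therefore for all $|x|>R$. So Lemma \ref{lm:plane} applies to $S_\kappa$.

Fix $t\in\R$ and a unit vector $\mathbf e$. Take
\[
a=-\frac{\ii t}2,\qquad\lambda=\kappa\Big(1-\frac{t^2}{4\kappa^2}\Big)^{1/2}=\kappa+O(|\kappa|^{-1}).
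\]
The two exponentials in \eqref{eq:avg} are then $e^{\pm\ii\kappa\theta\cdot z}f_\pm$, where
\[
f_\pm(z)=e^{-\ii t\mathbf e\cdot z/2\,\pm\,\ii(\lambda-\kappa)\theta\cdot z}.
\]
The functions $f_\pm$ are bounded in $H^2(B)$, uniformly in $\theta$ and $|\kappa|$, and $f_+f_-=e^{-\ii t\mathbf e\cdot z}$. By \eqref{eq:conj}, the integrand in \eqref{eq:avg} converges, uniformly in $\theta$, to
\[
\langle\rho_1-\rho_2,e^{-\ii t\mathbf e\cdot z}\rangle=\hat\rho_1(t\mathbf e)-\hat\rho_2(t\mathbf e).
\]
The integral is zero for every large $|\kappa|$, so this limit is zero. Since $t\mathbf e$ is an arbitrary point of $\R^d$, we obtain $\rho_1=\rho_2$.\qed

\section{Conclusion}\label{sec:con}

One realization of the backscattering data yields the correlation strength for every damping coefficient and for every order at which the energy is bounded below. The fluctuations of the reconstruction are Gaussian and of size $K^{-1/2}$. In the same range, data on an exterior open set determine the realization itself.

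Several questions are not settled here. Theorem \ref{tm:pot} relies on analytic continuation and gives no stability estimate. It does not cover data confined to a hypersurface, or to a cavity enclosed by the potential; in those settings we recover only the strength, under the conditions of Theorem \ref{tm:main}(iv). For $\sigma=0$, we make no claim about the untruncated moment $\E|u^s|^2$, in view of Remark \ref{rk:emb}. Finally, Proposition \ref{pr:sharp} concerns equation \eqref{eq:model} as it stands. It does not exclude a theory for some $m\le d-4$ in which the equation is renormalized by divergent counterterms.

\end{document}
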